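\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Kl}{\mathsf{Kl}(\mathcal{T})}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\autN}{\mathcal{N}}
\newcommand{\autS}{\mathcal{S}}
\newcommand{\Reach}{\mathtt{Reach}}
\newcommand{\Min}{\mathtt{Min}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zero}{\mathbf{0}}

\title{Transducer Minimization: a Proof by Retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Colcombet and Petri\c{s}an gave a categorical form to Choffrut's
  theorem: every partial function from words to words is computed by a
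  subsequential transducer that divides all the transducers computing it.

  This paper makes two contributions.
  a) We prove this theorem from one observation: the set of all partial
  functions is a retract of a free algebra for the transducer monad. The
  proof needs no syntactic congruence, no irreducible functions, no initial
  or final automaton, and no diagonal property.
  b) We show that the observation cannot be dispensed with: for outputs in
  an arbitrary monoid, it is equivalent to the theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Minimal subsequential transducers go back to
Choffrut~\cite{Choffrut79,Choffrut03}, and their existence is usually
established in one of two ways. The combinatorial way starts from a syntactic
equivalence on input words. One shows that it is a right congruence, that the
outputs attached to its classes do not depend on representatives, and that
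these outputs telescope to the desired function. One then compares the
resulting machine with an arbitrary one. The categorical way, due to Colcombet
and Petri\c{s}an~\cite{CP17,CP20}, regards transducers as automata in a
Kleisli category. One builds an initial automaton, a final automaton whose
states are the irreducible functions, and a factorization system, and one
factorizes the arrow from the first automaton to the second.

Both ways spend effort on uniqueness: of the output attached to a class, of
the irreducible part of a function, of an arrow to the final automaton, of a
diagonal. In this paper we show that the existence of the minimal transducer,
exactly as stated in~\cite[Theorem~12]{CP17}, requires none of these
verifications.

The reason is that it suffices to find a transducer that receives \emph{some}
morphism from every other one, since its reachable part is then minimal. We
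take as states \emph{all} partial functions, with no identification and no
normal form. Extracting the longest common prefix gives a map $s$ from
functions to configurations, and putting the prefix back gives a map $r$ in
the other direction. The transition for a letter $a$ is the composite
$s\circ a^{-1}\circ r$, where $a^{-1}$ is the usual residual operation. Such
a composite needs no check of well-definedness, and its properties are read
off from $r\circ s=\id$.

Output words enter the argument only through the fact that $s$ commutes with
prefixing by a word (Lemma~\ref{lem:section}). We also prove a converse
(Proposition~\ref{prop:converse}): over any output monoid, the existence of
minimal transducers forces such a map $s$ to exist.

\subparagraph*{Related work.}

The minimal transducer is unique, so the machine obtained here is Choffrut's;
our contribution is the proof. Recent accounts of the combinatorial argument
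can be found in~\cite{FGL,DP26}. Mohri~\cite{Mohri00} and
Hansen~\cite{Hansen10} first normalize a transducer by moving its outputs
towards the start, and then merge states. The categorical argument was
extended to other output monoids by Aristote~\cite{Aristote25} and to
streaming transducers by Bianchini and Puppis~\cite{BP26}, in both cases
through initial and final objects and factorizations.

The closest proof to ours is that of~\cite{CP17}, from which we keep the
setting, the decomposition of a function along its longest common prefix, and
the passage to the reachable part. The other ingredients also have
precedents. The compatibility of the longest common prefix with prefixing is
what Eisner~\cite{Eisner03} calls the shifting property. Maps like $s$ appear
as maximal factorizations in the determinization of weighted
automata~\cite{KM05}, and factorizations serve in a Myhill--Nerode theorem for
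fuzzy languages~\cite{Mendivil16}. Transporting transitions to a set of
generators along a section is the construction of succinct
automata~\cite{AM75,HMSS19}. There the section may be an arbitrary function.
Here it is a homomorphism of algebras, and this is what produces morphisms of
transducers. No result from these papers is used in our proofs.

\section{Transducers and Morphisms as Linear Maps}
\label{sec:setting}

In this section we spell out the definitions of~\cite{CP17} in terms of
configurations, and we state the theorem. The input alphabet $A$, the output
alphabet $B$ and the sets of states may be infinite.

\subsection{Automata in the Kleisli category}

Let $W=B^*\cup\{\bot\}$ be the monoid of output words with an absorbing
element $\bot$ added. A \emph{language} is a map $L\colon A^*\to W$, that is,
a partial function from $A^*$ to $B^*$. A map $f$ between two sets on which
$W$ acts on the left is \emph{linear} if $f(vx)=vf(x)$ for all $x$ and all
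$v\in W$.

The transducer monad sends a set $Q$ to the set of \emph{configurations}
\[
  \T Q=(B^*\times Q)\cup\{\bot\}\,.
\]
We call $q$ the \emph{state of} $(u,q)$, and we write $[q]$ for
$(\varepsilon,q)$. The monoid $W$ acts on $\T Q$ by $v(u,q)=(vu,q)$ for
$v\in B^*$, all products involving $\bot$ being $\bot$. We identify $\T1$
with~$W$.

An arrow of the Kleisli category $\Kl$ is a function $f\colon Q\to\T Q'$. It
extends in exactly one way to a linear map $\T Q\to\T Q'$, namely by
$(v,q)\mapsto vf(q)$ and $\bot\mapsto\bot$, and Kleisli composition is the
composition of these extensions. A $(\Kl,1,1)$-automaton is a functor from
the free category on the graph
$\mathsf{in}\to\mathsf{states}\to\mathsf{out}$, with a loop on
$\mathsf{states}$ for each letter, to $\Kl$, sending $\mathsf{in}$ and
$\mathsf{out}$ to $1$. A morphism is a natural transformation that is the
identity at these two objects. Written out on the generating arrows, this
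reads as follows.

\begin{definition}
  An \emph{automaton} $\autA$ consists of a set of states $Q$, a
  configuration $i\in\T Q$, a linear map $c\mapsto c\cdot a$ from $\T Q$ to
  itself for each $a\in A$, and a linear map $t\colon\T Q\to W$. We extend the
  notation $c\cdot w$ to words $w\in A^*$, read from left to right. We say
  that $\autA$ is an automaton \emph{for} $L$ if $t(i\cdot w)=L(w)$ for all
  $w\in A^*$.

  A \emph{morphism} from $\autA$ to $\autA'$ is a linear map
  $h\colon\T Q\to\T Q'$ such that, for all $c\in\T Q$ and $a\in A$,
  \[
    h(i)=i'\,,\qquad h(c\cdot a)=h(c)\cdot a\,,\qquad t'(h(c))=t(c)\,.
  \]
\end{definition}

These automata are the subsequential transducers: $[q]\cdot a=(v,p)$ means
that, from state $q$, the letter $a$ produces the output $v$ and leads to
state $p$.

\subsection{Minimal automata}

The next definition uses the two classes of arrows
of~\cite[Section~4.5]{CP17}.

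\begin{definition}
  Let $h\colon\autA\to\autA'$ be a morphism. It makes $\autA'$ a
  \emph{quotient} of $\autA$ if every $q'\in Q'$ is the state of $h[q]$ for
  some $q\in Q$. It makes $\autA$ a \emph{subobject} of $\autA'$ if there is
  an injection $m\colon Q\to Q'$ with $h[q]=[m(q)]$ for all $q\in Q$.

  An automaton for $L$ is \emph{minimal} if it \emph{divides} every automaton
  for $L$, that is, if it is a quotient of a subobject of each of them.
\end{definition}

\begin{theorem}[\cite{CP17}, after \cite{Choffrut79,Choffrut03}]
  \label{thm:main}
  Every language $L\colon A^*\to W$ has a minimal automaton.
\end{theorem}

\section{Choffrut's minimization through a retraction}
\label{sec:proof}

We prove Theorem~\ref{thm:main} by exhibiting
\begin{enumerate}
\item a linear map from functions to configurations
  (Section~\ref{sec:section}),
\item a quotient between reachable parts for each morphism
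  (Section~\ref{sec:reach}), and
\item an automaton for $L$ to which every automaton for $L$ has a morphism
  (Section~\ref{sec:weak}).
\end{enumerate}

\subsection{A linear section}
\label{sec:section}

Let $J$ be a set, and let $W$ act pointwise on the set $F=W^J$ of all maps
from $J$ to $W$. Write $\zero\in F$ for the constant map with value $\bot$.
Let $r\colon\T F\to F$ be the linear map given by $r(u,K)=uK$ and
$r(\bot)=\zero$.

\begin{lemma}
  \label{lem:section}
  There is a linear map $s\colon F\to\T F$ such that $r\circ s=\id$.
\end{lemma}

\begin{proof}
  Put $s(\zero)=\bot$. For $K\neq\zero$, let $u$ be the longest common prefix
  of the values of $K$ other than $\bot$, let $K'$ be obtained by deleting
  $u$ from the front of each of them, and put $s(K)=(u,K')$. Clearly
  $r(s(K))=K$. Replacing $K$ by $vK$, with $v\in B^*$, turns $u$ into $vu$
  and leaves $K'$ unchanged, so $s(vK)=v\,s(K)$. If $v=\bot$ or $K=\zero$,
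  both sides of this equality are $\bot$.
\end{proof}

\subsection{Reachable parts}
\label{sec:reach}

A state is \emph{reachable} if it is the state of $i\cdot w$ for some
$w\in A^*$.

\begin{lemma}
  \label{lem:reach}
  The reachable states of an automaton $\autA$ form a subobject
  $\Reach(\autA)$, for the same language. Every morphism
  $h\colon\autA\to\autA'$ restricts to a morphism that makes $\Reach(\autA')$
  a quotient of $\Reach(\autA)$.
\end{lemma}

\begin{proof}
  Let $R$ and $R'$ be the sets of reachable states. Take $q\in R$, say
  $i\cdot w=(v,q)$. By linearity,
  \[
    i\cdot wa=v\,([q]\cdot a)
    \qquad\text{and}\qquad
    i'\cdot w=h(i\cdot w)=v\,h[q]\,.
  \]
  Multiplying a configuration by the word $v$ does not change its state, so
  $[q]\cdot a\in\T R$ and $h[q]\in\T R'$. As $i\in\T R$, the automaton
  $\autA$ restricts to $R$, with the same runs, and $h$ restricts to a
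  morphism from $\T R$ to $\T R'$. Finally, let $q'\in R'$ be the state of
  $i'\cdot w=h(i\cdot w)$. Then $i\cdot w\neq\bot$, say $i\cdot w=(v,q)$, and
  the second equality shows that $q'$ is the state of $h[q]$.
\end{proof}

\subsection{A weakly final automaton}
\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Lemma~\ref{lem:section} to $J=A^*$, so that $F$ is the set of all
  languages. For $K\in F$ and $w\in A^*$, let $w^{-1}K$ be the language
  $x\mapsto K(wx)$. Define an automaton $\autS$ with set of states $F$ by
  \[
    i_\autS=s(L)\,,\qquad
    c\cdot a=s\bigl(a^{-1}r(c)\bigr)\,,\qquad
    t_\autS(c)=r(c)(\varepsilon)\,.
  \]
  The last two maps are composites of linear maps, hence linear. Since
  $r\circ s=\id$, every $K\in F$ satisfies
  \begin{equation}
    \label{eq:key}
    s(K)\cdot a=s(a^{-1}K)
    \qquad\text{and}\qquad
    t_\autS(s(K))=K(\varepsilon)\,.
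  \end{equation}
  Thus $t_\autS(i_\autS\cdot w)=t_\autS(s(w^{-1}L))=L(w)$, and $\autS$ is an
  automaton for $L$.

  Let $\autA$ be any automaton for $L$. For a configuration $c$ of $\autA$,
  let $L_c$ be the language $w\mapsto t(c\cdot w)$, and put $h(c)=s(L_c)$.
  This map is linear because $c\mapsto L_c$ and $s$ are. We have $L_i=L$ and
  $L_{c\cdot a}=a^{-1}L_c$, so~\eqref{eq:key} gives
  \[
    h(i)=i_\autS\,,\qquad
    h(c\cdot a)=s(a^{-1}L_c)=h(c)\cdot a\,,\qquad
    t_\autS(h(c))=L_c(\varepsilon)=t(c)\,.
  \]
  Hence $h$ is a morphism from $\autA$ to $\autS$, and Lemma~\ref{lem:reach}
  provides a subobject and a quotient
  \[
    \begin{tikzcd}
      \autA & \Reach(\autA)\ar[l,tail]\ar[r,two heads,"h"] & \Reach(\autS)\,.
    \end{tikzcd}
  \]
  The automaton $\Min(L)=\Reach(\autS)$ does not depend on $\autA$, so it is
  minimal.
\end{proof}

\begin{remark}
  The automaton $\autS$ is never final. Indeed, for $\autA=\autS$ the
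  morphism $h$ sends $[\zero]$ to $\bot$, so it differs from the identity.
  Note also that the nowhere defined language needs no separate treatment:
  $\Min(\zero)$ has no states.
\end{remark}

\section{Uniqueness and other output monoids}
\label{sec:complements}

The proof of Theorem~\ref{thm:main} does not depend on this section, in which
we identify the automaton just built and show that Lemma~\ref{lem:section} is
necessary.

Call an automaton reachable if all its states are, as is the case for
$\Min(L)$. A subobject of a reachable automaton $\autA$ is isomorphic to
$\autA$: its injection $m$ attains the state of every $i\cdot w$, so it is a
bijection. Consequently,
\begin{equation}
  \label{eq:reachable}
  \text{a minimal automaton for $L$ is a quotient of every reachable
    automaton for $L$.}
\end{equation}

\subsection{Size and uniqueness}

\begin{corollary}
  No automaton for $L$ has fewer states than $\Min(L)$. In particular,
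  $\Min(L)$ is finite whenever $L$ is computed by a finite subsequential
  transducer. Moreover, every minimal automaton for $L$ is isomorphic to
  $\Min(L)$.
\end{corollary}

\begin{proof}
  Passing to a subobject or to a quotient does not increase the number of
  states, which gives the first two claims. Let $\autN$ be minimal.
  By~\eqref{eq:reachable} it is a quotient of $\Min(L)$, so it is reachable
  by Lemma~\ref{lem:reach}. By~\eqref{eq:reachable} again, there is also a
  morphism from $\autN$ to $\Min(L)$. The two morphisms are mutually inverse,
  because an endomorphism $f$ of a reachable automaton is the identity: it
  fixes each configuration $i\cdot w=(v,q)$, so $vf[q]=v[q]$, and we can
  cancel~$v$.
\end{proof}

Therefore $\Min(L)$ is, up to isomorphism, the minimal automaton
of~\cite{CP17}.

\subsection{The linear section is necessary}

Let us replace $B^*$ by an arbitrary monoid $M$ with unit $1$, so that $W$ is
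$M$ with a new absorbing element $\bot$. The definitions,
Lemma~\ref{lem:reach} and~\eqref{eq:reachable} carry over word for word.
Conditions on $M$ for minimization have been given by
Gerdjikov~\cite{Gerdjikov18}, and Aristote~\cite{Aristote25} characterizes
the monoids to which the categorical method applies. The following statement
is in the same spirit, but it refers to minimality alone and allows alphabets
of any cardinality.

\begin{proposition}
  \label{prop:converse}
  For a monoid $M$, the following are equivalent:
  \begin{enumerate}
  \item for every alphabet $A$, every language $A^*\to W$ has a minimal
    automaton;
  \item for every set $J$, the map $r\colon\T(W^J)\to W^J$ has a linear
    section.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Section~\ref{sec:weak} shows that 2 implies 1. Assume 1, and let $F=W^J$.
  If $J$ is empty, $s(\zero)=\bot$ is a linear section, so suppose it is not.
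  Take an alphabet with a letter $\langle v,K\rangle$ for each $v\in W$ and
  $K\in F$, and a further letter $j$ for each $j\in J$.

  We define two automata $\autA_1$ and $\autA_2$ whose states are the
  elements of $F$ and two new states $p$ and $e$. In both, $i=[p]$, $t[e]=1$
  and $[K]\cdot j=K(j)[e]$. They differ in that
  \[
    [p]\cdot\langle v,K\rangle=v[K]\quad\text{in }\autA_1\,,
    \qquad\qquad
    [p]\cdot\langle v,K\rangle=[vK]\quad\text{in }\autA_2\,.
  \]
  On states, all other values of the transitions and of $t$ are $\bot$. Both
  automata are reachable, and both accept the language that sends
  $\langle v,K\rangle j$ to $vK(j)$ and all other words to $\bot$.

  Let $\autN$ be a minimal automaton for this language, with set of states
  $N$. By~\eqref{eq:reachable} there are morphisms
  $h_1\colon\autA_1\to\autN$ and $h_2\colon\autA_2\to\autN$. Reading one
  letter from the initial configuration yields
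  \[
    v\,h_1[K]=i_\autN\cdot\langle v,K\rangle=h_2[vK]\,.
  \]
  The case $v=1$ shows that $h_1[K]=h_2[K]$, and the general case then shows
  that $K\mapsto h_1[K]$ is linear.

  Let $\rho\colon\T N\to\T F$ be the linear map that sends $[n]$ to $[K_n]$,
  where $K_n(j)=t_\autN([n]\cdot j)$. By linearity,
  $r(\rho(c))(j)=t_\autN(c\cdot j)$ for all $c\in\T N$. The map
  $s(K)=\rho(h_1[K])$ is linear, and
  \[
    r(s(K))(j)=t_\autN(h_1[K]\cdot j)=t([K]\cdot j)=K(j)\,.\qedhere
  \]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the existence of minimal subsequential transducers from a
linear section and a restriction to reachable states, and we have seen that
the section is in turn a consequence of the theorem. The proof of~\cite{CP17}
additionally supplies an initial automaton, a final automaton and a
factorization system. These structures have other uses, notably in
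learning~\cite{Aristote25}. We have not reconstructed them, since the theorem
holds without them. As in~\cite{CP17}, the result is about existence, and we
do not discuss algorithms. It would be interesting to know whether a linear
section can also replace the final object for the streaming transducers
of~\cite{BP26}.

\end{document}
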